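# Rational curves of every degree on Calabi–Yau complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a general Calabi–Yau complete intersection of dimension at least three in a projective space or a Grassmannian, over an algebraically closed field of any characteristic. We show that $X$ contains a smooth rational curve with balanced normal bundle in any prescribed degree. In particular, the existence half of Clemens' conjecture holds in every characteristic. We also prove the same statement for anticanonical divisors in rational homogeneous varieties of Picard rank one. The curves are smoothings of chains that wind around a fixed polygon of lines.

## 1. Introduction and statement of results

Rational curves on Calabi–Yau varieties are central to enumerative geometry and to the theory of algebraic cycles. On a Calabi–Yau variety of dimension $m$, the space of rational curves has expected dimension $m-3$ in every degree. Constructing curves that realize this expectation has been the subject of much work, both for the quintic threefold [Cl83, Ka86] and for other families (see for example [EJS99, JK03, Kl00, Kn13, Og94, Ran22]).

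Throughout, the ground field $\Bbbk$ is algebraically closed, with no restriction on its characteristic. Let $Y\subset\mathbb P^N$ be a smooth projective variety. A *complete intersection of type* $(d_1,\dots,d_c)$ in $Y$ is the zero scheme of a section of $\bigoplus\mathcal O_Y(d_i)$, where all $d_i\ge1$. For special sections, we require the expected codimension only near the curves under consideration. A smooth rational curve $C$ in the smooth locus of an $m$-dimensional variety $X$ is *balanced* if
$$N_{C|X}\cong\mathcal O(-1)^{\oplus2}\oplus\mathcal O^{\oplus m-3}.$$
When $K_X$ is trivial, this is the generic splitting type. When $m=3$, it says that $C$ is infinitesimally rigid.

Clemens' conjecture predicts that the smooth rational curves of each degree on a general quintic threefold form a finite, nonempty set. Over $\mathbb C$, Clemens [Cl83] found balanced curves in infinitely many degrees, and Katz [Ka86] found them in all degrees. Oguiso [Og94] and Ekedahl, Johnsen and Sommervoll [EJS99] extended this to the other Calabi–Yau complete intersection threefolds in projective space. Knutsen [Kn13] constructed isolated curves on threefolds in Mukai's homogeneous spaces. All of these constructions start from curves on complex K3 surfaces. For a fixed degree, they spread out to all but finitely many characteristics, but they do not identify the exceptions. In higher dimension, Ran [Ran22] constructed balanced curves of all sufficiently large degrees on general Calabi–Yau hypersurfaces and complete intersections of type $(2,n)$.

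We settle the existence problem in all degrees, dimensions and characteristics for complete intersections in the Grassmannian $G(a,n)$ of $a$-dimensional subspaces of $\Bbbk^n$. Projective space is the case $a=1$.

**Theorem 1.1.** *Let $d_1,\dots,d_c$ be positive integers with $\sum d_i=n$ and $a(n-a)-c\ge3$. For every $e\ge1$, a general complete intersection of type $(d_1,\dots,d_c)$ in $G(a,n)$ contains a balanced smooth rational curve of degree $e$.*

**Remark 1.2.** If $\Bbbk$ is uncountable, a very general such complete intersection contains balanced curves of all degrees at once. To our knowledge, the theorem is new in positive characteristic already for the quintic threefold. Over $\mathbb C$, the new cases include the threefold linear sections of $G(2,7)$ and $G(3,6)$. We do not address the finiteness half of Clemens' conjecture.

For divisors, the ambient variety may be of any Dynkin type.

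**Theorem 1.3.** *Let $Y=G/P$ have dimension at least $4$, where $G$ is a simple algebraic group and $P$ is a reduced maximal parabolic subgroup. For every $e\ge1$, a general member of $|-K_Y|$ contains a balanced smooth rational curve of degree $e$ with respect to the ample generator of $\operatorname{Pic}Y$.*

We obtain the curves in both theorems from a single reducible curve of genus one. A *polygon* $Z\subset\mathbb P^N$ has $k\ge3$ linearly independent *vertices* $p_j$, $j\in\mathbb Z/k$, and is the union of its *sides* $\ell_j=\overline{p_{j-1}p_j}$. We wind a chain of $e$ lines around $Z$ and deform it together with a complete intersection containing $Z$. For every $e$, the outcome is controlled by the normal bundle of $Z$.

A vector bundle on $Z$ is *flat* if it is trivial on each side. Such a bundle is determined by its monodromy around $Z$. For $\lambda\in\Bbbk^*$, let $M_\lambda$ be the flat line bundle with monodromy $\lambda$, and set
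$$N_\lambda=M_\lambda\oplus M_\lambda^{-1}\oplus\mathcal O_Z^{\oplus m-3}.$$
The sheaf $T^1=\mathcal Ext^1(\Omega_Z,\mathcal O_Z)$ has a one-dimensional stalk at each vertex and vanishes elsewhere. If $W\supset Z$ is smooth along $Z$, there is an exact sequence
$$T_W|_Z\longrightarrow N_{Z|W}\xrightarrow{\ s\ }T^1\longrightarrow0,\tag{1}$$
compatible with enlarging $W$. Both theorems rest on the following criterion.

**Theorem 1.4.** *Let $Y\subset\mathbb P^N$ be a smooth projective variety containing a polygon $Z$. Fix a type $(d_1,\dots,d_c)$ with $m=\dim Y-c\ge3$. Assume the following.*

*(a) The map $s:H^0(N_{Z|Y})\to H^0(T^1)$ is surjective.*

*(b) For every $\lambda\in\Bbbk^*$ and general $\varphi\in\operatorname{Hom}(N_\lambda,T^1)$, there is a complete intersection $X_0\supset Z$ of the given type, smooth of dimension $m$ along $Z$, and an isomorphism $N_{Z|X_0}\cong N_\lambda$ that identifies $s$ with $\varphi$.*

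*Then, for every $e\ge1$, a general complete intersection of the given type contains a balanced smooth rational curve of degree $e$.*

Chains covering a nodal rational curve appear in the multiple cover calculations of Bryan, Katz and Leung [BKL01]. Deformations of unramified maps from reducible curves are used to produce rational curves on K3 surfaces in [BHT11, LL12]. To verify (b), we first choose a quotient of the normal bundle and then find equations that induce it. Coskun and Smith [CS21, §2] use this technique for rational normal curves.

**Organization of the paper.** Section 2 contains the proof of Theorem 1.4. We verify its hypotheses for threefolds in Grassmannians and deduce Theorem 1.1 in Section 3. Theorem 1.3 is proved in Section 4.

## 2. Smoothing chains of lines

### 2.1. Chains winding around a polygon

Let $t:\mathcal X\to\mathbb A^1$ be a smooth quasi-projective morphism of relative dimension $m\ge3$, with fibers $X_t$. Suppose that $X_0$ contains a polygon $Z$ and that $\mathcal N=N_{Z|\mathcal X}$ is flat.

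Let $\pi:\widetilde Z\to Z$ be the étale cover by an infinite chain. We write $\ell_j$ and $p_j$, now with $j\in\mathbb Z$, for its components and nodes. Let $\delta$ be the deck transformation that adds $k$ to the indices. Since $\mathcal N$ is flat,
$$\pi^*\mathcal N=V\otimes\mathcal O,\qquad V=H^0(\widetilde Z,\pi^*\mathcal N),\qquad\dim V=m.$$
The monodromy $A\in GL(V)$ is given by $(Av)(y)=v(\delta y)$. Fix a basis of each stalk of $T^1$. Evaluating $s$ at $p_j$ then gives a functional $s_j\in V^*$, and
$$s_{j+k}=s_j\circ A.\tag{2}$$
The map $dt:\mathcal N\to\mathcal O_Z$ gives one more functional $\tau\in V^*$.

The next proposition reduces Theorem 1.4 to linear algebra in $V$.

**Proposition 2.1.** *Let $e\ge1$ and $v\in V$. Suppose that*

1. *$s_0$, $s_e$ and $\tau$ are linearly independent;*
2. *$s_0(v)=s_e(v)=0$, and $s_j(v)\ne0$ for $0<j<e$;*
3. *$A^rv\ne v$ for $1\le r\le e$.*

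*Then the restriction $f:\Gamma\to\mathcal X$ of $\pi$ to $\Gamma=\ell_1\cup\dots\cup\ell_e$ deforms to an embedding of $\mathbb P^1$ as a balanced curve in a fiber of $t$.*

*Proof.* We use the standard deformation theory of an unramified map $f$ from a nodal curve to a smooth variety (see [GHS03, BHT11]). The normal sheaf $N_f$ is locally free, first-order deformations of $(\Gamma,f)$ are given by $H^0(N_f)$, and obstructions lie in $H^1(N_f)$.

*Step 1: the chain smooths.* Away from the endpoints $p_0$ and $p_e$, the map $\Gamma\to Z$ is étale, so $N_f=f^*\mathcal N$ there. At an endpoint, choose formal coordinates $x,y,z_1,\dots,z_{m-1}$ on $\mathcal X$ in which $Z$ has ideal $(xy,z_i)$ and the branch of $\Gamma$ has ideal $(y,z_i)$. In the dual bases, the map $N_f\to f^*\mathcal N$ is $\operatorname{diag}(x,1,\dots,1)$. Thus, as in [HH85], there is an exact sequence
$$0\to N_f\to V\otimes\mathcal O_\Gamma\xrightarrow{(s_0,s_e)}\Bbbk_{p_0}\oplus\Bbbk_{p_e}\to0.\tag{3}$$
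Hence $\deg N_f=-2$ and $H^0(N_f)=\ker s_0\cap\ker s_e$. Hypothesis 1 gives $H^1(N_f)=0$.

The stack of stable maps is therefore smooth at $f$. Choose a smooth pointed curve $(B,0)$ with local parameter $\beta$, a flat family $\mathcal C\to B$ with central fiber $\Gamma$, and a map $\Phi:\mathcal C\to\mathcal X$ that extends $f$ and has first-order deformation $v$. Since $s_j(v)\ne0$ for $0<j<e$, every node of $\Gamma$ is smoothed. After shrinking $B$, every $\Phi_b$ is unramified, and $\mathcal C_b\cong\mathbb P^1$ for $b\ne0$. Each $\mathcal C_b$ is proper and connected, so it maps into a fiber of $t$.

*Step 2: the general $\Phi_b$ is an embedding.* It suffices to prove injectivity. Since $\mathcal C\to\mathcal X\times B$ is unramified, the diagonal is open in $\mathcal C\times_{\mathcal X\times B}\mathcal C$. Its complement is therefore proper over $B$. Suppose that it dominates $B$. Then there are a discrete valuation ring $R$ dominating $\mathcal O_{B,0}$ and two $R$-points $\gamma,\gamma'$ of $\mathcal C$ over $B$ such that $\Phi\gamma=\Phi\gamma'$ and the specializations $y,y'\in\Gamma$ are distinct.

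Let $g=(g_1,\dots,g_m)$ be local equations for $Z$ in $\mathcal X$ at $p=f(y)=f(y')$. Since $\Phi^*g$ vanishes on $\Gamma$, we can write $\Phi^*g=\beta h$ near $y$ and $y'$. The restriction of $h$ to $\Gamma$ is the section $v$, written in the trivialization of $\mathcal N$ determined by $g$.

The equality $\Phi\gamma=\Phi\gamma'$ gives $\beta h(\gamma)=\beta h(\gamma')$ in $R$. Cancelling $\beta$ and specializing, we find that $v(y)=v(y')$ in the fiber $\mathcal N_p$. After exchanging the two points if necessary, $y'=\delta^ry$ with $1\le r\le e$. The sections $A^rv$ and $v$ of the trivial bundle $\pi^*\mathcal N$ agree at $y$, so they are equal. This contradicts hypothesis 3.

*Step 3: the image is balanced.* The normal bundle of $f$ as a map to $X_0$ is $N'=\ker(dt:N_f\to\mathcal O_\Gamma)$. It has rank $m-1$ and degree $-2$. By hypothesis 1, $\tau$ does not vanish on $H^0(N_f)$, so $H^1(N')=0$. Let $y\in\Gamma$ be different from all the $p_j$. By (3), no nonzero section of $N_f$ vanishes at $y$, so $H^0(N'(-y))=0$.

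By semicontinuity, the normal bundle $N$ of $\Phi(\mathcal C_b)$ in its fiber satisfies $H^1(N)=H^0(N(-1))=0$ for general $b$. Every summand of $N$ thus has degree $-1$ or $0$. As $\deg N=-2$, the curve is balanced. ∎

**Remark 2.2.** If $A$ has finite order $r$, then $s_{rk}=s_0$, and hypothesis 2 fails for $e>rk$. In positive characteristic, unipotent monodromy therefore cannot give all degrees. This is why we require an arbitrary eigenvalue $\lambda$ in Theorem 1.4.

### 2.2. Proof of Theorem 1.4

We need a general position statement and an openness statement.

**Lemma 2.3.** *Fix $k$ and $e$. Let $V=\Bbbk^m$, let $A=\operatorname{diag}(\lambda,\lambda^{-1},1,\dots,1)$, and let $\tau$ be the last coordinate. Given $s_0,\dots,s_{k-1}\in V^*$, define the remaining $s_j$ by (2). For all but finitely many $\lambda$, and for general $s_0,\dots,s_{k-1}$, some $v\in V$ satisfies the hypotheses of Proposition 2.1.*

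*Proof.* Let $\xi$ be the first coordinate. Consider the condition that $s_0,s_e,\psi$ are linearly independent for each
$$\psi\in\{\tau,\xi,s_1,\dots,s_{e-1}\}.$$
This is an open condition on $(\lambda,s_0,\dots,s_{k-1})$. To see that it can be met, choose $\mu\in\Bbbk^*$ of order greater than $2e$, possibly infinite, and put
$$\lambda=\mu^k,\qquad s_j=(\mu^j,\mu^{-j},0,\dots,0,1).$$
The functionals $s_0,\dots,s_e$ are distinct points of a smooth conic, so any three are independent. The conditions for $\tau$ and $\xi$ hold because $\mu^{2e}\ne1$ and $\mu^e\ne1$, respectively.

Hence, for all but finitely many $\lambda$, the condition holds for general $s_0,\dots,s_{k-1}$. We also exclude the $\lambda$ of order at most $e$. A general $v\in\ker s_0\cap\ker s_e$ then satisfies hypothesis 2 and has $\xi(v)\ne0$. Hypothesis 3 follows from $\xi(A^rv)=\lambda^r\xi(v)$. ∎

**Lemma 2.4.** *Suppose that a complete intersection $X$ in $Y$ contains a balanced curve $C$ of degree $e$, and is smooth of the expected dimension along $C$. Then a general complete intersection of the same type contains a balanced curve of degree $e$.*

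*Proof.* Let $U=\bigoplus H^0(\mathcal O_Y(d_i))$. The universal zero scheme is smooth over $U$ near $C$, and $H^1(N_{C|X})=0$. The relative Hilbert scheme is therefore smooth over $U$ at $[C]$ (see [K96, I.2]), so every neighborhood of $[C]$ dominates $U$. Being smooth, rational and balanced is an open condition. ∎

Choose coordinates on $\mathbb P^N$ in which each vertex $p_j$ is the coordinate point where $x_j\neq0$. For $d\ge1$, the monomials $x_j^ix_{j+1}^{d-i}$ with $1\le i\le d$ form a basis of $H^0(\mathcal O_Z(d))$. Thus every section of $\mathcal O_Z(d)$ extends to $\mathbb P^N$, and these sections take arbitrary values at the vertices.

*Proof of Theorem 1.4.* Fix $e$, and choose $\lambda$ as in Lemma 2.3. Choose a general pair
$$(\varphi,\sigma)\in\operatorname{Hom}(N_\lambda,T^1)\times H^0(N_{Z|Y}).$$
By (a), the pair $(\varphi,s(\sigma))$ is general in $\operatorname{Hom}(N_\lambda\oplus\mathcal O_Z,T^1)$.

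Let $X_0$ be given by (b), and let $F$ be its defining section of $\mathcal E=\bigoplus\mathcal O_Y(d_i)$. Then $dF:N_{Z|Y}\to\mathcal E|_Z$ is surjective with kernel $N_{Z|X_0}$. Extend $dF(\sigma)$ to a section $F'$ of $\mathcal E$. Let $\mathcal X$ be the open subset of
$$\{F-tF'=0\}\subset Y\times\mathbb A^1$$
on which $t$ is smooth of relative dimension $m$. It contains $Z\times\{0\}$, and
$$N_{Z|\mathcal X}=\{(w,u)\in N_{Z|Y}\oplus\mathcal O_Z: dF(w)=uF'\}=N_{Z|X_0}\oplus\mathcal O_Z\cdot(\sigma,1).$$

This bundle is flat with monodromy $\operatorname{diag}(\lambda,\lambda^{-1},1,\dots,1)$, and $dt$ is the projection to the last summand. Its map to $T^1$ is $(\varphi,s(\sigma))$, so $s_0,\dots,s_{k-1}$ are general. By Lemma 2.3 and Proposition 2.1, some fiber of $t$ contains a balanced curve of degree $e$. Lemma 2.4 completes the proof. ∎

## 3. Applications of Theorem 1.4 to Grassmannians

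We first treat threefolds and then raise the dimension. The following observation is used here and in Section 4. Recall that $\omega_Z\cong\mathcal O_Z$.

**Lemma 3.1.** *Let $E$ be a vector bundle on a polygon $Z$. Suppose that $E$ is generated by global sections, each of which vanishes at some vertex. Then, for every $\lambda$, the bundle $E\otimes M_\lambda$ is globally generated and $H^1(E\otimes M_\lambda)=0$.*

*Proof.* The bundles $E$ and $E\otimes M_\lambda$ become isomorphic on the partial normalization of $Z$ at any vertex $p$. A section of $E$ vanishing at $p$ therefore gives a section of $E\otimes M_\lambda$. At each point, its value agrees with that of the original section up to a nonzero scalar. The sections obtained in this way generate $E\otimes M_\lambda$.

A homomorphism $E\otimes M_\lambda\to\mathcal O_Z$ sends each of these generators to a constant function that vanishes somewhere. The homomorphism is thus zero, and Serre duality gives the vanishing of $H^1$. ∎

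### 3.1. Threefolds

Write $b=n-a$. By duality, we may assume that $a\le b$. For a threefold as in Theorem 1.1, we have $c=ab-3$ and
$$\sum(d_i-1)=4-(a-1)(b-1).$$
When $a=1$, we discard the linear equations. Quartic sections of $G(2,4)$ are covered by the type $(2,4)$ in $\mathbb P^5$, since every smooth quadric in $\mathbb P^5$ is projectively equivalent to $G(2,4)$. This leaves the ten families in the first two columns of the table. Here $S$ and $Q$ are the tautological sub and quotient bundles, and the other columns are explained below.

| $Y$ | type | $k$ | $\mathcal F$ | $\mathcal E'$ | $\mathcal E''$ |
|---|---|---|---|---|---|
| $\mathbb P^4$ | $(5)$ | 3 | $\mathcal O(3)\oplus\mathcal O(1)^{\oplus2}$ | $\mathcal O(5)$ | $0$ |
| $\mathbb P^5$ | $(2,4)$ | 4 | $\mathcal O(2)\oplus\mathcal O(1)^{\oplus2}$ | $\mathcal O(4)$ | $\mathcal O(2)$ |
| $\mathbb P^5$ | $(3,3)$ | 3 | $\mathcal O(1)^{\oplus3}$ | $\mathcal O(3)$ | $\mathcal O(3)$ |
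| $\mathbb P^6$ | $(2,2,3)$ | 4 | $\mathcal O(1)^{\oplus3}$ | $\mathcal O(3)$ | $\mathcal O(2)^{\oplus2}$ |
| $G(2,5)$ | $(1,1,3)$ | 5 | $\mathcal O(1)^{\oplus3}$ | $\mathcal O(3)$ | $\mathcal O(1)^{\oplus2}$ |
| $G(2,6)$ | $(1^4,2)$ | 5 | $S^*\oplus\mathcal O(1)$ | $\mathcal O(2)$ | $\mathcal O(1)^{\oplus4}$ |
| $G(3,6)$ | $(1^6)$ | 5 | $Q$ | $\mathcal O(1)$ | $\mathcal O(1)^{\oplus5}$ |
| $\mathbb P^7$ | $(2,2,2,2)$ | 4 | $\mathcal O(1)^{\oplus4}$ | $\mathcal O(2)^{\oplus2}$ | $\mathcal O(2)^{\oplus2}$ |
| $G(2,5)$ | $(1,2,2)$ | 5 | $\mathcal O(1)^{\oplus4}$ | $\mathcal O(2)^{\oplus2}$ | $\mathcal O(1)$ |
| $G(2,7)$ | $(1^7)$ | 5 | $(S^*)^{\oplus2}$ | $\mathcal O(1)^{\oplus2}$ | $\mathcal O(1)^{\oplus5}$ |

According to the value of $k$, we use one of three polygons $Z$:

- the triangle $x_0x_1x_2=0$ in $\mathbb P^2$;
- the quadrilateral $x_0x_2=x_1x_3=0$ in $\mathbb P^3$;
- the pentagon in $G(2,5)$ on which the five Plücker coordinates $x_{j,j+2}$, $j\in\mathbb Z/5$, vanish.

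In the last case, put $x_j=x_{j,j+1}$. The Plücker relations reduce to $x_jx_{j+2}=0$, so the zero scheme is indeed a pentagon. In terms of the standard basis $\epsilon_j$ of $\Bbbk^5$, its vertices are $p_j=\langle\epsilon_j,\epsilon_{j+1}\rangle$. The side $\ell_j$ consists of the subspaces $\langle\epsilon_j,\,y\epsilon_{j-1}+y'\epsilon_{j+1}\rangle$ with $[y:y']\in\mathbb P^1$.

A linear subspace of projective space is cut out by a section of a sum of copies of $\mathcal O(1)$. Likewise, $G(2,5)$ is cut out in $G(2,n)$ by a section of $(S^*)^{\oplus n-5}$, and in $G(3,6)$ by a section of $Q$. Adding the equations above, we express $Z\subset Y$ as the zero scheme of a regular section $z$ of a bundle $\mathcal B$. In particular, $N_{Z|Y}=\mathcal B|_Z$. The table records decompositions
$$\mathcal B=\mathcal F\oplus\mathcal E'',\qquad\bigoplus\mathcal O_Y(d_i)=\mathcal E'\oplus\mathcal E''.$$

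At each vertex, exactly one of the listed equations of the polygon vanishes to order two, and all the remaining equations of $Z$ have independent differentials. By (1), the map $s$ at that vertex is the projection to the corresponding line bundle summand of $\mathcal B$. For the pentagon, this equation at $p_j$ is $x_{j+2,j+4}$, so the five vertices use five different summands.

**Lemma 3.2.** *For each row of the table and every $\lambda\in\Bbbk^*$, there is a homomorphism $q:\mathcal F\to\mathcal E'$ on $Y$ whose restriction to $Z$ is surjective with kernel $N_\lambda=M_\lambda\oplus M_\lambda^{-1}$. In the first two rows, we may also require that the kernel project isomorphically to $\mathcal O(1)^{\oplus2}$ at every vertex.*

*Proof.* *The first seven rows.* Here $\mathcal F$ has rank three and $\mathcal E'=\det\mathcal F$. Lemma 3.1 applies to $\mathcal O_Z(d)$, $S^*|_Z$ and $Q|_Z$, with the generators $x_j^d$, $\epsilon_j^*$ and $\epsilon_j$, respectively. Hence $\mathcal Hom(N_\lambda,\mathcal F|_Z)$ is globally generated.

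The $3\times2$ matrices of rank less than two have codimension two, so a general map $N_\lambda\to\mathcal F|_Z$ is injective on every fiber. A general map also satisfies the extra requirement in the first two rows. Since $\det N_\lambda$ is trivial, the cokernel is $\det\mathcal F|_Z$. The quotient map is a section of $\mathcal F^*\otimes\det\mathcal F=\bigwedge^2\mathcal F$ on $Z$, and we must extend it to $Y$. We already know that sections of $\mathcal O_Z(d)$ extend, so only the summands $S^*(1)$ and $\bigwedge^2Q$ on the pentagon remain.

Linear combinations of the sections $x_j\epsilon_i^*$ of $S^*(1)$ take arbitrary values at the vertices. Since $S^*(1)|_{\ell_j}\cong\mathcal O(1)\oplus\mathcal O(2)$, the sections vanishing at all vertices contribute one more dimension for each side. The one supported on $\ell_j$ is $x_{j-1}\epsilon_{j+1}^*$. Thus every section of $S^*(1)|_Z$ extends.

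The bundle $\bigwedge^2Q|_Z$ has degree $10$. It is generated by the sections $\epsilon_i\wedge\epsilon_j$, each of which vanishes at a vertex. By Lemma 3.1 and Riemann–Roch, its space of sections has dimension $10$. Each $\epsilon_i\wedge\epsilon_j$ is nonzero at some vertex, because the complement of $\{i,j\}$ in $\mathbb Z/5$ contains two consecutive indices. These ten sections have distinct weights under the diagonal torus, so they form a basis. They all extend to $Y$.

*The last three rows.* Let $U=\Bbbk^2$, and choose $g_j\in GL(U)$ for $j\in\mathbb Z/k$.

Suppose first that $\mathcal F=\mathcal O(1)\otimes\Bbbk^2\otimes U$ and $\mathcal E'=\mathcal O(2)\otimes U$. Choose pairwise independent vectors $u_j\in\Bbbk^2$, and set
$$q(u\otimes w)=\sum_jx_j\det(u_j,u)\,g_jw.$$
On the side joining $p_j$ and $p_{j+1}$, only $x_j$ and $x_{j+1}$ are nonzero. Taking $u=u_{j+1}$ and $u=u_j$ shows that $q$ is surjective there. Its kernel on this side is trivialized by the sections
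$$x_j\,u_j\otimes w+x_{j+1}\,u_{j+1}\otimes g_j^{-1}g_{j+1}w,\qquad w\in U.$$

Suppose next that $\mathcal F=\mathcal Hom(S,U)$ and $\mathcal E'=\mathcal Hom(\bigwedge^2S,U)$. Choose a linear map $g:\Bbbk^7\to\operatorname{End}U$ with $g(\epsilon_j)=g_j$ for the five basis vectors of $\Bbbk^5$, and set
$$q(\theta)(u\wedge u')=g(u)\theta(u')-g(u')\theta(u).$$
This map is surjective on $\ell_j$ because $g_j$ is invertible. Its kernel there is trivialized by the sections
$$\theta(\epsilon_j)=w,\qquad\theta(y\epsilon_{j-1}+y'\epsilon_{j+1})=g_j^{-1}(yg_{j-1}+y'g_{j+1})w,\qquad w\in U.$$
In particular, $\theta(\epsilon_{j+1})=g_j^{-1}g_{j+1}\theta(\epsilon_j)$ at $p_j$.

In both cases, the kernel is flat with monodromy $T_{k-1}\cdots T_1T_0$, where $T_j=g_j^{-1}g_{j+1}$. Take
$$g_1=\begin{pmatrix}\lambda&0\\0&1\end{pmatrix},\qquad g_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
and let all other $g_j$ be the identity. The monodromy is then $g_2^{-1}g_1^{-1}g_2g_1=\operatorname{diag}(\lambda,\lambda^{-1})$. ∎

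**Proposition 3.3.** *Theorem 1.1 holds for threefolds.*

*Proof.* We check the hypotheses of Theorem 1.4 for each row. Hypothesis (a) follows from the description of $s$, since sections of $\mathcal O_Z(d)$ take arbitrary values at the vertices.

For (b), take $q$ from Lemma 3.2 and regard $N_\lambda$ as a subbundle of $\mathcal B|_Z$. For $\alpha\in\operatorname{Aut}\mathcal B$, consider the section
$$F=(q\oplus\mathrm{id}_{\mathcal E''})(\alpha^{-1}z)$$
of $\mathcal E'\oplus\mathcal E''$. It vanishes on $Z$, and its differential on $N_{Z|Y}=\mathcal B|_Z$ is $(q\oplus\mathrm{id})\circ\alpha^{-1}$. Its zero scheme $X_0$ is therefore smooth of dimension three along $Z$, with $N_{Z|X_0}=\alpha(N_\lambda)$. Automorphisms are open and dense among endomorphisms, so it suffices to prove that the linear map
$$\operatorname{End}\mathcal B\to\operatorname{Hom}(N_\lambda,T^1),\qquad\alpha\mapsto s\circ\alpha|_{N_\lambda}$$
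is surjective.

Let $k=3$ or $4$. At every vertex, the fiber of $N_\lambda$ projects injectively to the sum of the $\mathcal O(1)$ summands of $\mathcal B$. The entries of $\alpha$ from these summands to $\mathcal O(3)$ or $\mathcal O(2)$ are forms of positive degree. Their values at the vertices can be chosen freely, which proves surjectivity.

Let $k=5$. Different vertices involve different components $\mathcal B\to\mathcal O(1)$ of $\alpha$. Each component can take any value at the corresponding vertex, since $\mathcal B^*(1)$ is globally generated. Indeed, its summands are $\mathcal O$, $S(1)\cong S^*$ and $Q^*(1)\cong\bigwedge^2Q$. ∎

### 3.2. Proof of Theorem 1.1

To raise the dimension, we specialize one equation to a determinant. Compare the determinantal contractions in [EJS99].

**Lemma 3.4.** *Let $\mathcal F$ be a globally generated bundle of rank $r$ on $Y$, let $W\subset Y$ be a closed subscheme, and let $X'\subset W$ be the zero scheme of $\phi_0\in H^0(Y,\mathcal F)$. Suppose that $C$ is a balanced curve in $X'$ and that, along $C$, the scheme $W$ is smooth and $X'$ has codimension $r$ in $W$. Then some element of $H^0(Y,\det\mathcal F)$ cuts out a subscheme $X\subset W$, smooth of codimension one along $C$, in which $C$ is balanced.*

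*Proof.* The $r\times(r-1)$ matrices of nonmaximal rank have codimension two. Hence general sections $\phi_1,\dots,\phi_{r-1}$ of $\mathcal F$ are independent at every point of $C$. Near $C$, they give an exact sequence
$$0\to\mathcal O^{\oplus r-1}\to\mathcal F\to\det\mathcal F\to0.$$
Let $X\subset W$ be the zero scheme of $\phi_0\wedge\dots\wedge\phi_{r-1}$, which is the image of $\phi_0$ in this sequence. Since $d\phi_0:T_W|_C\to\mathcal F|_C$ is surjective, $X$ is a smooth divisor along $C$, and $N_{X'|X}|_C\cong\mathcal O^{\oplus r-1}$. The sequence
$$0\to N_{C|X'}\to N_{C|X}\to\mathcal O^{\oplus r-1}\to0$$
splits because $H^1(N_{C|X'})=0$. ∎

*Proof of Theorem 1.1.* We induct on the dimension $m$, starting from Proposition 3.3. Let $m>3$. By Lemma 2.4, it suffices to find one complete intersection containing a balanced curve of degree $e$.

Suppose that some degree, say $d_1$, is at least $2$. By induction, a general complete intersection $X'$ of type $(1,d_1-1,d_2,\dots,d_c)$ contains such a curve. Let $W$ be defined by the last $c-1$ equations, and apply Lemma 3.4 with $\mathcal F=\mathcal O(1)\oplus\mathcal O(d_1-1)$.

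Suppose instead that all $d_i=1$. Then $m=(a-1)(b-1)-1$, with $2\le a\le b$. A general intersection $X'$ of $n-1$ hyperplanes in $G(a,n-1)$ has dimension
$$m'=(a-1)(b-2)-1=m-a+1<m.$$
If $a=2$, then $m'=m-1\ge3$. If $a\ge3$, then $m>3$ forces $b\ge4$, and again $m'\ge3$. By induction, $X'$ contains a balanced curve $C$ of degree $e$.

Extend the $n-1$ hyperplanes to $G(a,n)$, and let $W$ be their intersection. Then $X'$ is cut out in $W$ by a section of $S^*$. As $X'$ is smooth of the expected codimension in $G(a,n)$, the scheme $W$ is smooth of the expected codimension along $C$. Lemma 3.4 with $\mathcal F=S^*$ supplies the last hyperplane. ∎

**Remark 3.5.** For complete intersections in complex projective space, this induction can also be started from the threefold results of [Ka86, Og94, EJS99].

## 4. Homogeneous varieties

In this section, we prove Theorem 1.3. Our polygons are no longer given as zero schemes of sections of vector bundles, so we need another way to produce equations with a prescribed differential. The next lemma is an analogue for polygons of the lifting results for rational normal curves in [CS21, §2]. The passage from $\mathbb P^N$ to $Y$ follows [CS21, Lemma 2.3].

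**Lemma 4.1.** *Let $Y\subset\mathbb P^N$ be a smooth variety cut out scheme-theoretically by quadrics, and let $Z\subset Y$ be a polygon. For $d\ge3$, the map*
$$H^0(\mathcal I_{Z|Y}(d))\to H^0(N^*_{Z|Y}(d))$$
*is surjective.*

*Proof.* First let $Y=\mathbb P^N$, with the vertices at coordinate points. The ideal $\mathcal I$ of $Z$ is monomial. On each chart $U_j=\{x_j\ne0\}$, the sections of $(\mathcal I/\mathcal I^2)(d)$ therefore have a basis of Laurent monomials. It suffices to lift a nonzero global section $\eta$ that is an eigenvector for the diagonal torus. Let $x^u$ be the Laurent monomial of degree $d$ with the same weight.

Since $\mathcal I/\mathcal I^2$ is locally free on $Z$, the section $\eta$ is generically nonzero on some side, say the one joining $p_0$ and $p_1$. After rescaling, $\eta=x^u$ on $U_0\cup U_1$, and $x^u$ lies in $\mathcal I(d)$ on both charts. In particular, all its exponents are nonnegative. It vanishes to order exactly one along this side, so $u_0+u_1=d-1$.

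Along any side containing neither $p_0$ nor $p_1$, the monomial $x^u$ vanishes to order at least $d-1\ge2$. The section $\eta$ is zero on such a side, since otherwise the preceding argument would give order exactly one. Every other side meets $U_0\cup U_1$. Hence $x^u$ vanishes on $Z$, and its class in $(\mathcal I/\mathcal I^2)(d)$ agrees with $\eta$ at the generic point of every side. Thus $x^u$ lifts $\eta$.

For arbitrary $Y$, the bundle $N^*_{Y|\mathbb P^N}(d)|_Z$ is a quotient of a sum of copies of $\mathcal O_Z(d-2)$, so its $H^1$ vanishes. The map $H^0(N^*_{Z|\mathbb P^N}(d))\to H^0(N^*_{Z|Y}(d))$ is therefore surjective, and the lemma follows from the first case. ∎

Now let $Y=G/P$ be as in Theorem 1.3, embedded by the ample generator of its Picard group. We may take $G$ to be simply connected. Fix a maximal torus in $P$, and let $\alpha$ and $\omega$ be the simple root and the fundamental weight corresponding to $P$.

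**Lemma 4.2.** *The variety $Y$ contains a polygon $Z$ such that $T_Y|_Z$ is generated by global sections, each of which vanishes at some vertex.*

*Proof.* The torus-fixed points of $Y$ are indexed by the Weyl orbit of $\omega$. They are represented by vectors of distinct weights, so they are linearly independent. Let $r_\gamma$ denote the reflection in a root $\gamma$. The points indexed by $\omega$ and $r_\alpha\omega$ are joined by a line in $Y$, namely the Schubert curve.

Consider a Coxeter element $w=r_\alpha\prod_{\gamma\ne\alpha}r_\gamma$, where the product runs over the other simple roots. Then $w\omega=r_\alpha\omega$. Hence the points $p_j$ indexed by $w^j\omega$ are consecutively joined by lines in $Y$.

Let $k$ be the size of this orbit. A Coxeter element fixes no nonzero vector of the real weight space, so
$$\sum_{j=0}^{k-1}w^j\omega=0.$$
If $k\le2$, this forces $\alpha=2\omega$. Then $G$ has rank one, contrary to $\dim Y\ge4$. Thus the $p_j$ are the vertices of a polygon $Z\subset Y$.

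Since $P$ is reduced, $T_Y$ is generated by the Lie algebra of $G$. The vector fields coming from the torus vanish at every vertex. The vector field of a root $\gamma$ vanishes at $p_j$ whenever $\langle w^j\omega,\gamma^\vee\rangle\ge0$. These integers sum to zero, so at least one is nonnegative. ∎

*Proof of Theorem 1.3.* Write $\omega_Y^{-1}=\mathcal O_Y(d)$, and let $2\rho_P$ be the sum of the positive roots of the Levi factor of $P$. Then $d=2-\langle2\rho_P,\alpha^\vee\rangle$. Each of these roots pairs nonpositively with $\alpha^\vee$, and a simple root adjacent to $\alpha$ pairs negatively. Hence $d\ge3$. In every characteristic, the homogeneous ideal of $Y$ is generated by quadrics [Ram87, Theorem 3.11], so Lemma 4.1 applies.

Take $Z$ from Lemma 4.2, and let $M$ be any flat line bundle on $Z$. By (1), the kernel $N'$ of $s:N_{Z|Y}\to T^1$ is a quotient of $T_Y|_Z$. Lemma 3.1 shows that $N'\otimes M$ is globally generated and that $H^1(N'\otimes M)=0$. Consequently,
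$$H^0(N_{Z|Y}\otimes M)\to H^0(T^1\otimes M)$$
is surjective, and $N_{Z|Y}\otimes M$ is globally generated. The case $M=\mathcal O_Z$ gives hypothesis (a) of Theorem 1.4.

It also follows that $\operatorname{Hom}(N_\lambda,N_{Z|Y})\to\operatorname{Hom}(N_\lambda,T^1)$ is surjective and that $\mathcal Hom(N_\lambda,N_{Z|Y})$ is globally generated. The bundles $N_\lambda$ and $N_{Z|Y}$ have ranks $m-1$ and $m$, so a general map between them is injective on every fiber. Thus a general $\varphi\in\operatorname{Hom}(N_\lambda,T^1)$ is induced by an inclusion of $N_\lambda$ as a subbundle of $N_{Z|Y}$.

Since $\det N_\lambda$ and $\omega_Z$ are trivial, adjunction identifies the quotient with $\mathcal O_Z(d)$:
$$0\to N_\lambda\to N_{Z|Y}\xrightarrow{\ q\ }\mathcal O_Z(d)\to0.$$
By Lemma 4.1, $q=dF$ for some $F\in H^0(\mathcal I_{Z|Y}(d))$. The divisor $X_0=\{F=0\}$ is smooth along $Z$, with $N_{Z|X_0}=N_\lambda$ and $s=\varphi$. This is hypothesis (b), and Theorem 1.4 completes the proof. ∎
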